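\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Exact Partial Differential Equation Criteria for Identifiability\\ in Infinite Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le, Bariletto, Rinaldo and Ho showed that a difference-differential equation in the parameters of a kernel makes mixing measures with a density bounded below non-identifiable. They asked whether such equations are the only obstruction. We prove that they are, for compactly supported mixing on any open parameter set, in every exponential family with semialgebraic and log-semialgebraic statistics. This gives exact identifiability thresholds for gamma, Wishart, beta, Dirichlet, negative binomial and non-central chi-squared mixtures. For general analytic kernels the answer is negative. We then determine when the hypothesis on the mixing measure can be removed. For a regular kernel, every mixing measure can be altered inside every ball it charges, without changing the mixture, if and only if the kernel solves a second-order degenerate elliptic equation. Under H\"ormander's condition the new measure can be placed on any prescribed countable dense set. In particular, a discrete location-scale Gaussian or Student-$t$ mixing measure with an interior atom is never identifiable, even among discrete measures.
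\end{abstract}

\section{Introduction}

A mixture model describes observations in a sample space $\mathcal X$ through the density
\[
p_G(x)=\int_\Theta f(x\mid\theta)\,G(d\theta),\qquad x\in\mathcal X,
\]
where the $f(\cdot\mid\theta)$ are probability densities with respect to a $\sigma$-finite measure $\lambda$, and the \emph{mixing measure} $G$ is a probability measure on $\Theta\subset\R^d$. A sample reveals at most $p_G$. Inference on $G$ therefore depends on \emph{identifiability}, that is, on whether $p_G$ determines $G$.

Le, Bariletto, Rinaldo and Ho \cite{LBRH} found a general obstruction. Suppose that
\begin{equation}\label{eq:pde}
\sum_{j=1}^J\sum_{|\alpha|\le r}c_{j,\alpha}(\theta)\,(\partial_\theta^\alpha f)(x\mid\theta+v_j)=0
\end{equation}
for $\lambda$-almost every $x$ and all $\theta$ in an open set, with distinct shifts $v_j$ and coefficients that are not all zero. Their Theorems 1 and 2 state that $G_*$ is then not identifiable, provided that it has a Lebesgue density bounded away from zero on a suitable ball and its translates.

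Two questions remain. The first, posed in \cite[Section 6]{LBRH}, is whether a kernel that satisfies no equation \eqref{eq:pde} must be identifiable. The second is whether the hypothesis on $G_*$ is needed. It excludes all finite mixtures and all draws from a Dirichlet process.

\subsection{Contributions of the article}

The gamma kernel illustrates our approach to the first question. If two compactly supported mixing measures give the same density, a Laplace transform $F$ of their difference satisfies $F(x,\log x)=0$ for $x>0$. Since $F$ is entire, we may move $x$ around the origin and obtain $F(x,\log x+2\pi in)=0$ for all $n\in\Z$. The cancellation must therefore occur separately within each class of shapes modulo one. An extreme point of the support of one class then produces an equation \eqref{eq:pde}.

Our results are as follows. First, Theorem~\ref{thm:converse} shows that \eqref{eq:pde} is \emph{necessary and sufficient} for non-identifiability in all semialgebraic exponential families, in any dimension and on any open parameter set. Proposition~\ref{prop:compact} treats compact parameter sets. Proposition~\ref{prop:counter} shows that the converse fails for general exponential families.

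Second, Theorem~\ref{thm:every} characterizes the regular kernels for which the conclusion of \cite{LBRH} holds for \emph{every} $G_*$ that charges the region of the equation. All the examples of barriers in \cite[Section 4.3]{LBRH} qualify. For general equations, Proposition~\ref{prop:sharp} shows that even an almost everywhere positive density is not enough.

Third, Theorem~\ref{thm:discrete} gives exact non-identifiability within the class of discrete measures. Proposition~\ref{prop:estimation} deduces a lower bound on the estimation error at each individual $G_*$.

Section~\ref{sec:notation} sets up notation and Section~\ref{sec:literature} discusses earlier work. Sections~\ref{sec:converse} and~\ref{sec:every} answer the two questions, and Section~\ref{sec:discussion} lists what remains open. Proofs are in the Supplementary Material.

\section{Notation and preliminary concepts}\label{sec:notation}

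Kernels are jointly measurable. The set $\Theta$ is compact, with interior $\Theta^\circ$, and $\mathcal P(\Theta)$ denotes its Borel probability measures. A measure is \emph{discrete} if it is carried by a countable set.

A finite signed measure $\nu$ is \emph{null} if $\int f(x\mid\theta)\,\nu(d\theta)=0$ for $\lambda$-almost every $x$. Null measures have total mass zero, by Fubini's theorem. We call $\nu_1$ and $\nu_2$ \emph{equivalent}, and write $\nu_1\sim\nu_2$, if $\nu_1-\nu_2$ is null. A measure $G_*\in\mathcal P(\Theta)$ is \emph{identifiable} if it is equivalent to no other element of $\mathcal P(\Theta)$.

The model is \emph{identifiable on} a set $\Omega\subseteq\R^d$ if distinct probability measures with compact support in $\Omega$ are never equivalent. By the Jordan decomposition, this means that no non-zero null measure has compact support in $\Omega$.

Following \cite{LBRH}, $f$ satisfies a \emph{shift parameter PDE} in an open set $\Omega$ if \eqref{eq:pde} holds on a non-empty open set $U$, where $v_1=0$, $U+v_j\subseteq\Omega$ for all $j$, and the $c_{j,\alpha}\in C^{|\alpha|}(U)$ are not all identically zero. Ordinary parameter PDEs are the case $J=1$.

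For $y\in(0,\infty)^k$ and $s\in\R^k$ we put $y^s=\prod_iy_i^{s_i}$. Logarithms and roots of $y$ are taken coordinate-wise. A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. A \emph{Nash manifold} is a semialgebraic real-analytic submanifold of Euclidean space.

\section{Relation to existing work}\label{sec:literature}

The study of identifiability goes back to Teicher \cite{Teicher}. Finite mixtures are identifiable exactly when the kernels are linearly independent \cite{YS}. Independence of their parameter derivatives, called strong identifiability, governs estimation rates \cite{Chen,HK}, and its failure for Gaussian and gamma kernels is analysed in \cite{HN}. For general mixtures of exponential families, sufficient conditions are given in \cite{BN,LBRH}, and a M\"untz-type criterion for one parameter in \cite{Newman}.

Besides \cite{LBRH}, three recent papers are close to ours. Nguyen and Nguyen \cite{NN} describe all compactly supported null measures of the univariate location-scale Gaussian kernel by means of Brownian exit distributions. They show that mixing measures on a rectangle or a disc can be moved to the boundary, which is the Gaussian instance of the sweeping in Theorem~\ref{thm:every}. They also prove identifiability on compact countable sets. Theorem~\ref{thm:discrete} shows that the opposite holds on countable sets that are dense in a ball. Nguyen and Gupta \cite{NG} prove that \emph{finite} Dirichlet mixtures are identifiable on a box when all sides but one are shorter than one, and they split finite relations according to the parameters modulo integers. We show that a single short side is necessary and sufficient, for arbitrary mixtures. Shi \cite{Shi} obtains an integer-difference criterion for compactly supported mixtures of multivariate logistic laws with finitely many scales. These results concern particular kernels, whereas Theorems~\ref{thm:converse} and~\ref{thm:every} are equivalences for whole classes.

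Several ideas in Section~\ref{sec:every} are classical. Passing from a maximum principle to a representing measure is standard in Choquet theory \cite{Phelps}. Theorem~\ref{thm:every}(II) is a version, for families of densities, of Osserman's characterization of immersed manifolds with the convex hull property \cite{Osserman}. Theorem~\ref{thm:discrete} descends from the series representations of Wolff \cite{Wolff}, Brown, Shields and Zeller \cite{BSZ} and Bonsall \cite{Bonsall} for analytic and harmonic functions. The argument for atoms in Proposition~\ref{prop:sharp}(a) is of the kind used by Heppes \cite{Heppes}.

\section{PDE barriers as an exact criterion}\label{sec:converse}

\subsection{Semialgebraic exponential families}

Consider an exponential family with natural parameter $\theta=(t,s)\in\R^m\times\R^k$, written as
\begin{equation}\label{eq:family}
f(x\mid t,s)=h_0(x)\,e^{t\cdot T(x)}\,R(x)^s\,e^{-A(t,s)},
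\end{equation}
where $h_0>0$, $T:\mathcal X\to\R^m$ and $R:\mathcal X\to(0,\infty)^k$. Either $m$ or $k$ may be zero. Parameter sets are taken inside the interior of the natural parameter space, where $A$ is smooth. Let $S$ be the support in $\R^m\times(0,\infty)^k$ of the law of $(T,R)$. It does not depend on $\theta$.

\begin{definition}
The family \eqref{eq:family} is \emph{semialgebraic} if $S$ is a semialgebraic set. A \emph{dependent configuration} is a set of distinct points $(t_0,s_1),\dots,(t_0,s_J)$, with $J\ge1$, for which there are non-zero real polynomials $p_j$ such that
\begin{equation}\label{eq:config}
\sum_{j=1}^Jp_j(u)\,y^{s_j}=0\qquad\text{for all }(u,y)\in S.
\end{equation}
\end{definition}

The multivariate Gaussian, log-normal, gamma, generalized inverse Gaussian, beta, Dirichlet, Wishart, von Mises--Fisher and Bingham families are semialgebraic. So is every exponential family on a finite sample space.

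\begin{theorem}\label{thm:converse}
For a semialgebraic exponential family and an open parameter set $\Omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] The mixture model is not identifiable on $\Omega$.
\item[(b)] The kernel satisfies a shift parameter PDE in $\Omega$.
\item[(c)] The functions $\partial^\alpha_\theta f(\cdot\mid\theta)$, indexed by $\theta\in\Omega$ and all multi-indices $\alpha$, are linearly dependent modulo $\lambda$-null sets.
\item[(d)] $\Omega$ contains a dependent configuration.
\end{enumerate}
\end{theorem}

The implication from (b) to (a) is the result of \cite{LBRH}. The new content is that (a) implies (d): any cancellation among infinitely many components forces an algebraic identity among finitely many. By (c), infinite mixtures from these families are identifiable exactly when finite mixtures are strongly identifiable of every order.

For compact parameter sets we add a condition. Call a connected Nash manifold in $\R^m\times(0,\infty)^k$ \emph{non-degenerate} if no monomial $y^n$ with $n\in\Z^k\setminus\{0\}$ is constant on it.

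\begin{proposition}\label{prop:compact}
Suppose that a finite union of non-degenerate connected Nash manifolds is dense in $S$. If the model is not identifiable on a compact set $\Theta$, then $\Theta$ contains a dependent configuration. The converse holds if $m=0$, or if $\Theta=\Theta_1\times\Theta_2$ where $\Theta_1\subset\R^m$ has non-empty interior.
\end{proposition}

\subsection{Examples}

We use one observation repeatedly. Let $\rho$ be a local real-analytic coordinate, and let $Q_j\not\equiv0$ be real-analytic near a point of $\{\rho=0\}$. If the exponents $\sigma_j$ are distinct modulo one, then $\sum_j\rho^{\sigma_j}Q_j\not\equiv0$ on $\{\rho>0\}$, because the terms vanish to different orders in $\rho$.

\paragraph{Gamma kernel.} Here $T(x)=R(x)=x$, the rate is $-t$ and the shape is $s$. By the observation with $\rho=x$, a relation \eqref{eq:config} needs two shapes that differ by a positive integer $n$. Two such shapes suffice, since $u^ny^s=y^{s+n}$ on $S$. Hence the model is identifiable on an open set if and only if no two of its points have the same rate and shapes differing by a non-zero integer. On a closed rectangle with non-empty interior, it is identifiable if and only if the range of shapes has length less than one.

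Compact support is essential here. A gamma law is a mixture of gamma laws of any fixed larger shape, with unbounded rates.

\paragraph{Wishart kernel.} Take $R(x)=\det x$, and use $\rho=\det x$ near a positive semidefinite matrix of corank one. The model is identifiable on an open set if and only if no two of its points have the same scale matrix and degrees of freedom differing by a non-zero even integer.

\paragraph{Beta and Dirichlet kernels.} Here $m=0$ and $S$ is the open simplex in $\R^k$. By Proposition~\ref{prop:compact}, on \emph{every} compact set, arbitrary mixtures are identifiable if and only if finite mixtures are. On a box $\prod_i[c_i,c_i+\ell_i]$ this happens if and only if $\min_i\ell_i<1$. Indeed, if all $\ell_i\ge1$, the identity $\sum_iy_i=1$ gives a dependent configuration. If $\ell_1<1$, group the terms of \eqref{eq:config} by their first exponent and apply the observation with $\rho=y_1=1-y_2-\dots-y_k$.

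\paragraph{Negative binomial and non-central chi-squared kernels.} The generating function at $z$ of the negative binomial law with parameters $(r,p)$ equals the Laplace transform at $1-z$ of the gamma law with shape $r$ and rate $p/(1-p)$. The two kernels thus have the same null measures, and the gamma criterion applies to $r$.

The chi-squared law with $2s$ degrees of freedom and non-centrality $2t$ has Laplace transform $e^{-t}e^{ty}y^s$ at the point $(1-y)/(2y)$, for $0<y<1$. This is again the gamma problem, up to positive factors and a translation of $t$. On a closed rectangle with non-empty interior, the model is identifiable if and only if the range of degrees of freedom has length less than two.

\subsection{Beyond the semialgebraic assumption}

The statistic $(x,e^{x^2})$ is shown in \cite{LBRH} to give an identifiable family with no parameter PDE. The statistic $(x^2,e^x)$ behaves differently.

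\begin{proposition}\label{prop:counter}
Let $f(x\mid t,s)=\exp\{tx^2+se^x-A(t,s)\}$ for $x\in\R$ and $(t,s)\in\Omega=(-\infty,0)^2$. Then $f$ satisfies no shift parameter PDE in $\Omega$. Nevertheless, every ball in $\Omega$ supports a non-zero null measure with a continuous density.
\end{proposition}

Thus every $G_*$ with a density bounded below on a ball is non-identifiable, although no barrier \eqref{eq:pde} exists. The obstruction is a differential operator of infinite order.

\section{Barriers that affect every mixing measure}\label{sec:every}

We now leave exponential families. Call $f$ \emph{regular} if the following conditions hold.
\begin{itemize}
\item For almost every $x$, the function $f(x\mid\cdot)$ is continuous on $\Theta$ and $C^2$ on $\Theta^\circ$.
\item Distinct parameters give distinct laws.
\item For $\theta\in\Theta^\circ$, no $b\ne0$ satisfies $b\cdot\nabla_\theta f(x\mid\theta)=0$ for almost every $x$.
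\end{itemize}
The last condition holds whenever the Fisher information is non-singular.

\subsection{Non-identifiability via Markov relations}

\begin{definition}
The kernel satisfies a \emph{Markov relation} at $\theta\in\Theta^\circ$ if, for almost every $x$,
\begin{equation}\label{eq:markov}
\tr\big(a\nabla_\theta^2f(x\mid\theta)\big)+b\cdot\nabla_\theta f(x\mid\theta)+\int\big[f(x\mid\theta')-f(x\mid\theta)\big]\,\Pi(d\theta')=0.
\end{equation}
Here $a$ is a positive semidefinite matrix, $b\in\R^d$, $\Pi$ is a finite positive measure on $\Theta\setminus\{\theta\}$, and $(a,\Pi)\neq(0,0)$. The relation is a \emph{diffusion relation} if $\Pi=0$.
\end{definition}

The coefficients may depend on $\theta$ in any way, even non-measurably.

\begin{theorem}\label{thm:every}
Let $f$ be regular and let $U\subseteq\Theta^\circ$ be open.

\medskip\noindent{\rm(I)} The following are equivalent.
\begin{enumerate}
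\item[(a)] The kernel satisfies a Markov relation at every point of $U$.
\item[(b)] Every $G_*\in\mathcal P(\Theta)$ is equivalent to some $G\in\mathcal P(\Theta)$ with $G(U)=0$.
\item[(c)] No $G_*\in\mathcal P(\Theta)$ with $G_*(U)>0$ is identifiable.
\end{enumerate}
{\rm(II)} The following are equivalent.
\begin{enumerate}
\item[(a)] The kernel satisfies a diffusion relation at every point of $U$.
\item[(b)] For every open $D\subseteq U$, every finite positive measure on $D$ is equivalent to a positive measure on $\partial D$.
\item[(c)] For every open ball $B\subseteq U$ and every $G_*\in\mathcal P(\Theta)$ with $G_*(B)>0$, there is $G\in\mathcal P(\Theta)\setminus\{G_*\}$ that is equivalent to $G_*$ and agrees with it outside $B$.
\end{enumerate}
\end{theorem}

Statement (II)(c) is the local conclusion obtained in the proof of \cite[Theorem 1]{LBRH}, with the density bound replaced by $G_*(B)>0$. It holds exactly for kernels that solve a second-order degenerate elliptic equation.

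\subsection{Discrete mixing measures}

The alternative measure in Theorem~\ref{thm:every} need not be discrete. One might therefore hope to recover identifiability by allowing only discrete measures, as most Bayesian nonparametric priors do.

Recall that smooth real vector fields satisfy \emph{H\"ormander's condition} if they and their iterated Lie brackets span $\R^d$ at each point.

\begin{theorem}\label{thm:discrete}
Let $f$ be regular and let $D\subseteq\Theta^\circ$ be open. Suppose that $\mathcal L=\sum_{i=1}^rX_i^2+X_0$ annihilates $f(x\mid\cdot)$ on $D$ for almost every $x$, where $X_0,\dots,X_r$ satisfy H\"ormander's condition on $D$. Let $Q$ be any countable dense subset of $D$. Then every finite positive measure on $D$ is equivalent to a positive measure carried by $Q$.
\end{theorem}

If $G_*$ is discrete and $G_*(D)>0$, choose $Q$ to avoid its atoms. We obtain a different discrete mixing measure with exactly the same mixture density and no atom in common with $G_*$ in $D$.

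\subsection{Examples}

\paragraph{Location-scale Gaussian and Student-$t$ kernels.} The Gaussian kernel with mean $\mu$ and variance $v$ is annihilated by $\partial_\mu^2-2\partial_v$. The Student kernel with scale $\sigma$ and $q$ degrees of freedom is annihilated by $q\partial_\mu^2+\partial_\sigma^2+(1-q)\sigma^{-1}\partial_\sigma$; see \cite[Section 4.3]{LBRH}. Theorems~\ref{thm:every} and~\ref{thm:discrete} apply on $\Theta^\circ$. For instance, every mixture over $\Theta^\circ$ is exactly a countable mixture over the rational points of $\Theta^\circ$.

\paragraph{Exponential families.} Consider a minimal exponential family in its natural parameter, with statistic $T$. A diffusion relation reads
\[
(T-\nabla A)^\top a\,(T-\nabla A)+b\cdot(T-\nabla A)=\tr(a\nabla^2A).
\]
The right side is the expectation of the left. So a diffusion relation exists if and only if $T$ lies almost surely on a quadric whose quadratic part is non-zero and positive semidefinite. This covers the multivariate Gaussian and von Mises--Fisher families. The latter is annihilated by $\Delta+2\nabla A\cdot\nabla$, so Theorem~\ref{thm:discrete} also applies to it.

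\paragraph{Kernels with shifts.} The identities in \cite[Section 4.3]{LBRH} for the gamma, beta, Dirichlet, negative binomial and non-central chi-squared kernels have the form \eqref{eq:markov}, up to sign. In each case $a=0$ and $\Pi$ is carried by the shifted points. Theorem~\ref{thm:every}(I) applies with $U=\{\theta:\theta+v_j\in\Theta^\circ\text{ for all }j\}$.

\medskip
The next result shows that Theorem~\ref{thm:every} does not extend to arbitrary equations, and that Theorem~\ref{thm:discrete} does not extend to arbitrary Markov relations.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] Let $f(\cdot\mid\theta)$, for $\theta\in\Theta=[-1,1]^3$, be the density of $(Z,\theta_1+\theta_2Z+\theta_3Z^2+Z')$, where $Z$ and $Z'$ are independent standard Gaussian variables. Then $(\partial_1\partial_3-\partial_2^2)f=0$. Yet every discrete $G_*$ is identifiable in $\mathcal P(\Theta)$, and so is some $G_*$ with an almost everywhere positive density.
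\item[(b)] For the gamma kernel, equivalent discrete probability measures with compact support are equal.
\end{enumerate}
\end{proposition}

\subsection{Consequences for statistical estimation}

The minimax bound in \cite[Proposition 3]{LBRH} concerns the worst case over all discrete measures. We obtain a two-point bound at each $G_*$. Let $W_1$ be the Wasserstein distance of order one, and let $\mathbb E_G$ denote expectation under a sample of size $n$ from $p_G$.

\begin{proposition}\label{prop:estimation}
Let $f$ be regular and satisfy a Markov relation at every point of an open set $U\subseteq\Theta^\circ$. For each $G_*\in\mathcal P(\Theta)$ there is $G\in\mathcal P(\Theta)$ such that, for every $n$ and every estimator $\widehat G_n$,
\[
\max\big\{\mathbb E_{G_*}W_1(\widehat G_n,G_*),\ \mathbb E_GW_1(\widehat G_n,G)\big\}\ \ge\ \frac12\int\operatorname{dist}(\theta,\Theta\setminus U)\,G_*(d\theta).
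\]
If $G_*$ is discrete and the hypotheses of Theorem~\ref{thm:discrete} hold on $U$, then for any $\varepsilon>0$ a discrete $G$ satisfies this bound with the right side reduced by $\varepsilon$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

Difference-differential equations account for all failures of identifiability on open sets in semialgebraic exponential families, but not for general analytic kernels. For regular kernels, non-identifiability reaches every mixing measure that charges a region exactly when a Markov relation holds throughout that region.

Two problems are left open. We do not know whether an analogue of Theorem~\ref{thm:converse} holds on small balls for algebraic kernels outside exponential families. Also, Theorem~\ref{thm:discrete} gives no control on the decay of the new weights. It does not decide whether geometric decay, as under a Dirichlet process, restores identifiability among discrete measures.

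\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

Appendix~\ref{app:main} proves the results above. Appendix~\ref{app:aux} states the classical facts (F1)--(F5) that we use and proves three lemmas.

\section{Proofs of the results in the main text}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:converse}}\label{app:converse}

\emph{(d) implies (b).} Put $v_j=(0,s_j-s_1)$. For $\theta=(t,s)$ near $(t_0,s_1)$ and almost every $x$,
\[
\sum_j\Big(p_j(\partial_t)\big[e^{A}f(x\mid\cdot)\big]\Big)(\theta+v_j)
=h_0(x)e^{t\cdot T(x)}R(x)^{s-s_1}\sum_jp_j(T(x))R(x)^{s_j}=0 .
\]
By the Leibniz rule this has the form \eqref{eq:pde}, with smooth coefficients. The top-order coefficients for the shift $v_j$ are those of $p_j$ multiplied by $e^{A(\theta+v_j)}$, so they are not all zero.

\emph{(b) implies (c).} Evaluate \eqref{eq:pde} at a point where some coefficient is non-zero.

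\emph{(c) implies (a).} A linear dependence is a non-zero distribution $\Lambda$, with finite support in $\Omega$, that annihilates $f(x\mid\cdot)$ for almost every $x$. The Laplace transform of $e^{-A}\Lambda$ then vanishes at $(T(x),\log R(x))$. Let $g=(e^{-A}\Lambda)*\varphi$, where $\varphi\ne0$ is a test function supported close to the origin. Then $g\in C_c^\infty(\Omega)$. Its Laplace transform is a product of two non-zero entire functions, so $g\ne0$. That transform also vanishes at $(T(x),\log R(x))$, so $e^Ag\,d\theta$ is null.

\emph{(a) implies (d).} Let $\nu\ne0$ be null with compact support in $\Omega$, and put $\mu=e^{-A}\nu$. The function
\[
F(u,\zeta)=\int e^{t\cdot u+s\cdot\zeta}\,\mu(dt,ds)
\]
is entire on $\C^m\times\C^k$. By continuity, $F(u,\log y)=0$ for all $(u,y)\in S$. Use (F1) to write $S$ as a finite union of connected Nash manifolds, and let $S'$ be the union of the non-degenerate ones. Steps 1--4 prove the following claim.

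\begin{quote}
$(*)$ There are distinct points $(t_0,s_1),\dots,(t_0,s_J)\in\supp\mu$, with $J\ge1$, and non-zero real polynomials $p_j$ such that $\sum_jp_j(u)y^{s_j}=0$ on $S'$.
\end{quote}
If $S'$ is empty, any point of $\supp\mu$ will do. Assume that it is not.

\medskip\noindent\emph{Step 1: Monodromy.} Let $M$ be one of the manifolds forming $S'$, and let $V$ be its Zariski closure in $\C^m\times(\C^*)^k$. By (F1) and (F2), $V$ is irreducible and its set $V_{\rm reg}$ of regular points is connected. Since $M$ is Zariski dense in $V$, it contains a point $P\in V_{\rm reg}$. The vectors of winding numbers of $(y_1,\dots,y_k)$ along loops in $V_{\rm reg}$ based at $P$ form a subgroup $\Gamma$ of $\Z^k$.

We claim that $\Gamma$ has finite index. Otherwise some $n\in\Z^k\setminus\{0\}$ is orthogonal to $\Gamma$. Then $y^n$ has winding number zero along every loop in $V_{\rm reg}$. By non-degeneracy, $y^n$ takes different values at two points of $V_{\rm reg}$. Join them by an irreducible algebraic curve in $V$, using (F2). On the smooth projective model of this curve, $y^n$ is a non-constant meromorphic function, so it has a zero. All but finitely many points of the model map into $V_{\rm reg}$. A small circle around the zero therefore gives a loop in $V_{\rm reg}$ along which $y^n$ has non-zero winding number. This contradiction proves the claim.

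By Lemma~\ref{lem:identity}, the germ of $F(u,\log y)$ on $V_{\rm reg}$ at $P$ is zero. Its continuation along a loop with winding vector $\gamma$ is the germ of $F(u,\log y+2\pi i\gamma)$, which is therefore zero too. This function is real-analytic on the connected manifold $M$, so it vanishes on $M$. There are finitely many manifolds, so one integer $N\ge1$ satisfies $N\Z^k\subseteq\Gamma$ for all of them. Thus
\begin{equation}\label{eq:periodic}
\int e^{t\cdot u}\,y^s\,e^{2\pi iN\,n\cdot s}\,\mu(dt,ds)=0,\qquad (u,y)\in S',\ n\in\Z^k.
\end{equation}

\noindent\emph{Step 2: Reduction to finitely many values of $s$.} Let $q(t,s)$ be the class of $s$ in the torus $\R^k/N^{-1}\Z^k$. Put $\varpi=|\mu|\circ q^{-1}$ and disintegrate $\mu=\int\mu^\sigma\,\varpi(d\sigma)$. For almost every $\sigma$, the signed measure $\mu^\sigma$ has total variation one and is carried by $q^{-1}(\sigma)\cap\supp\mu$.

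Fix $(u,y)\in S'$. By \eqref{eq:periodic}, all Fourier coefficients of the image of $e^{t\cdot u}y^s\mu$ under $q$ vanish, so this image is zero. Hence $\int e^{t\cdot u}y^s\,d\mu^\sigma=0$ for $\varpi$-almost every $\sigma$. Choose one $\sigma$ as above for which this holds on a countable dense subset of $S'$. By continuity it holds on all of $S'$.

Let $s_0$ represent $\sigma$. Since $\supp\mu$ is bounded,
\[
\mu^\sigma=\sum_{n\in I}\mu_n\otimes\delta_{s_0+n/N},
\]
where $I\subset\Z^k$ is finite and non-empty, and the $\mu_n$ are non-zero compactly supported measures on $\R^m$. Put $F_n(u)=\int e^{t\cdot u}\mu_n(dt)$ and $z=y^{1/N}$. Then
\begin{equation}\label{eq:entire}
\sum_{n\in I}F_n(u)\,z^n=0
\end{equation}
on the set $\{(u,y^{1/N}):(u,y)\in S'\}$. This set is a finite union of connected Nash manifolds. By Lemma~\ref{lem:identity}, \eqref{eq:entire} holds on its Zariski closure $W$ in $\C^m\times(\C^*)^k$.

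If $m=0$, the $F_n$ are non-zero real constants and $(*)$ follows. Assume from now on that $m\ge1$.

\medskip\noindent\emph{Step 3: Elimination.} Let $t_0$ be a point of largest norm in $\bigcup_{n\in I}\supp\mu_n$, and put $I_0=\{n\in I:t_0\in\supp\mu_n\}$. Suppose, for a contradiction, that the functions $z^n$ on $W$, for $n\in I_0$, are linearly independent over $\C[u]$. Enlarge $I_0$ to a maximal subset $I_1\subseteq I$ with this property. By maximality there are polynomials $p\ne0$ and $p_{nl}$ such that, on $W$,
\[
p(u)z^n=\sum_{l\in I_1}p_{nl}(u)z^l,\qquad n\in I\setminus I_1.
\]
Multiplying \eqref{eq:entire} by $p$ gives
\[
\sum_{l\in I_1}\Big(pF_l+\sum_{n\in I\setminus I_1}p_{nl}F_n\Big)(u)\,z^l=0\quad\text{on }W.
\]
By Lemma~\ref{lem:entire}, each bracket vanishes identically. Uniqueness of the Laplace transform now yields, in the sense of distributions,
\begin{equation}\label{eq:distribution}
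p(-\partial)\mu_l=-\sum_{n\in I\setminus I_1}p_{nl}(-\partial)\mu_n,\qquad l\in I_1.
\end{equation}

\noindent\emph{Step 4: Comparison of supports.} Take $l\in I_0$. By (F3), the convex hull of the support of the left side of \eqref{eq:distribution} contains $t_0$. The right side is supported in $\{t:\|t\|\le\|t_0\|\}\setminus\{t_0\}$, which is a convex set not containing $t_0$. This is a contradiction.

Hence $\sum_{n\in I_0}p_n(u)z^n=0$ on $W$ for some polynomials $p_n$ that are not all zero. Restrict to $S'$, multiply by $y^{s_0}$, take real or imaginary parts, and discard zero terms. Since $(t_0,s_0+n/N)\in\supp\mu$ for $n\in I_0$, this proves $(*)$.

\medskip\noindent\emph{Step 5: The degenerate manifolds.} On each remaining manifold $M_i$ we have $y^{n_i}=c_i$ for some $n_i\ne0$ and $c_i>0$. For $\varepsilon>0$, the function
\[
\Big(\sum_jp_j(u)y^{s_j}\Big)\prod_i\big(y^{\varepsilon n_i}-c_i^\varepsilon\big)
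\]
vanishes on all of $S$. It is not identically zero on $\R^m\times(0,\infty)^k$, being a product of non-zero real-analytic functions. Expanding it gives a relation \eqref{eq:config} whose exponents lie within $O(\varepsilon)$ of the $s_j$. As $\Omega$ is open, it contains the resulting configuration when $\varepsilon$ is small. \qed

\subsection{Proof of Proposition~\ref{prop:compact}}

Apply Steps 1--4 above with $S'$ equal to the given dense union. These steps do not use openness of $\Omega$, and the relation in $(*)$ extends to $S$ by continuity.

Conversely, given \eqref{eq:config}, take a non-zero test function $\varphi$ supported in $\Theta_1$. Then $e^A\sum_j(p_j(-\partial)\varphi\,dt)\otimes\delta_{s_j}$ is a non-zero null measure on $\Theta$. If $m=0$, use $e^A\sum_jp_j\delta_{s_j}$. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}

A shift parameter PDE, evaluated at a suitable point, would give an identity
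\[
\sum_jP_j(x^2,e^x)\exp(t_jx^2+s_je^x)=0,\qquad x\in\R,
\]
with distinct $(t_j,s_j)$ and non-zero polynomials $P_j$. As $x\to+\infty$, each $P_j(x^2,e^x)$ is asymptotic to a non-zero multiple of some $x^{2i}e^{lx}$. The term with the lexicographically largest $(s_j,t_j)$ therefore dominates the others, and the identity is impossible.

Now fix an open rectangle with closure inside a given ball. By \cite[Theorem 1.3.5]{H90}, its first side supports a test function $\varphi\ne0$ with $|\varphi^{(n)}|\le C^{n+1}(n!)^{3/2}$ for all $n$. Since $(2n)!\ge(n!)^2$, the series $\varphi_1=\sum_n(-1)^n\varphi^{(n)}/(2n)!$ converges uniformly. Let $\psi\ne0$ be a test function on the second side, and put
\[
g(t,s)=\varphi(t)\psi''(s)+2\varphi_1(t)\psi'(s)+\varphi(t)\psi(s).
\]
With $\Phi$ and $\Psi$ the Laplace transforms of $\varphi$ and $\psi$,
\[
\iint e^{tu+sy}g(t,s)\,dt\,ds=\big(y^2-2y\cosh\sqrt u+1\big)\Phi(u)\Psi(y).
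\]
This entire function is not identically zero, and it vanishes at $(u,y)=(x^2,e^x)$. Thus $e^Ag\,d\theta$ is the required null measure. \qed

\subsection{Proof of Theorem~\ref{thm:every}}

Let $H$ and $w$ be as in Lemma~\ref{lem:test}.

\medskip\noindent\emph{Part (I).} Assume (a), and take $h\in H$ and $\varepsilon>0$. Suppose that $h+\varepsilon w$ attains its maximum over $\Theta$ at some $\theta\in U$. Let $\ell$ be the linear functional defined by the left side of \eqref{eq:markov} at $\theta$. At this maximum the gradient vanishes, the Hessian is negative semidefinite and the integrand is non-positive. So $\ell(h+\varepsilon w)\le0$. But $\ell(h+\varepsilon w)=\varepsilon\ell(w)>0$ by Lemma~\ref{lem:test}. The maximum is therefore attained on the compact set $K=\Theta\setminus U$. Letting $\varepsilon\to0$ gives $\max_\Theta h=\max_Kh$.

Applying this to $\pm h$ shows that $h|_K\mapsto\int h\,dG_*$ is a well-defined positive functional on $H|_K$. By (F5) it is represented by a positive measure $G$ on $K$. Since $1\in H$, this is a probability measure, and $G\sim G_*$ by Lemma~\ref{lem:test}. This proves (b).

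Clearly (b) implies (c). If (c) holds and $\theta\in U$, then $\delta_\theta\sim G$ for some probability measure $G\ne\delta_\theta$. Then \eqref{eq:markov} holds with $a=0$, $b=0$ and $\Pi=G|_{\Theta\setminus\{\theta\}}$.

\medskip\noindent\emph{Part (II).} When $\Pi=0$, the argument above needs only a local maximum. Repeating it with $\overline D$ and $\partial D$ in place of $\Theta$ and $K$ shows that (a) implies (b).

Assume (b). Choose an open ball $D$ with $\overline D\subset B$ and $G_*(D)>0$. Replacing $G_*|_D$ by an equivalent positive measure on $\partial D$ proves (c).

Assume (c), and fix $\theta\in U$. No $h\in H$ has $\nabla h(\theta)=0$ and $\nabla^2h(\theta)$ positive definite. Indeed, such an $h$ would have a strict minimum at $\theta$ on a small ball $B$. Then $\delta_\theta$ would be the only probability measure on $B$ that integrates $h$ to $h(\theta)$, contrary to (c).

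The linear space $\{\nabla^2h(\theta):h\in H,\ \nabla h(\theta)=0\}$ thus misses the open cone of positive definite matrices. By separation, some symmetric $a\ne0$ is orthogonal to this space and pairs non-negatively with the cone. Such an $a$ is positive semidefinite. The functional $h\mapsto\tr(a\nabla^2h(\theta))$ on $H$ vanishes whenever $\nabla h(\theta)=0$, so it equals $-b\cdot\nabla h(\theta)$ for some $b$. By Lemma~\ref{lem:test}, this is a diffusion relation at $\theta$. \qed

\subsection{Proof of Theorem~\ref{thm:discrete}}

Let $H$ and $w$ be as in Lemma~\ref{lem:test}, and write $\|\nu\|$ for the mass of a positive measure.

\medskip\noindent\emph{Step 1: A strict subsolution.} The second-order part of $\mathcal L$ has matrix $a=\sum_{i\ge1}X_iX_i^\top$. Suppose that $a(\theta)=0$. Then $X_i(\theta)=0$ for $i\ge1$, so $X_0(\theta)\cdot\nabla f(x\mid\theta)=0$ for almost every $x$. Regularity gives $X_0(\theta)=0$. All brackets then vanish at $\theta$, contrary to H\"ormander's condition. Hence $\mathcal L$ defines a diffusion relation at each point of $D$. By Lemma~\ref{lem:test}, $\mathcal Lw>0$ on $D$, and $\mathcal Lh=0$ on $D$ for all $h\in H$.

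\medskip\noindent\emph{Step 2: Smoothing half of the mass.} Let $\nu\ge0$ have compact support $K\subset D$. We show that
\begin{equation}\label{eq:smooth}
\nu\sim g\,d\theta+\omega,\qquad \|\omega\|\le\|\nu\|/2,
\end{equation}
where $0\le g\in C_c^\infty(D)$ and $\omega\ge0$ has compact support in $D$.

Choose an open set $D_1\supset K$ with $\overline{D_1}\subset D$. Choose a smooth $\chi:D\to[1/2,1]$ that equals $1/2$ near $K$ and equals $1$ outside a compact subset of $D_1$. Then choose $\kappa\in C_c^\infty(D_1\setminus K)$ with $\kappa\ge2|\mathcal L\chi|$, so that $(\kappa-\mathcal L)\chi\ge0$. The function $\psi=1+\max_\Theta w-w$ satisfies $\psi>0$ and $(\kappa-\mathcal L)\psi>0$ on $\overline{D_1}$.

Let $\varphi\in C^2(D)$ satisfy $(\kappa-\mathcal L)\varphi\ge0$ on $\overline{D_1}$ and $\varphi\ge0$ on $\partial D_1$. Then $\varphi\ge0$ on $D_1$. Otherwise $\varphi+\varepsilon\psi$ would have a negative minimum inside $D_1$ for small $\varepsilon>0$, and at that point $(\kappa-\mathcal L)(\varphi+\varepsilon\psi)\le0$, which is false. Consequently
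\[
\big((\kappa-\mathcal L)\varphi|_{\overline{D_1}},\ \varphi|_{\partial D_1}\big)\longmapsto\int\varphi\,d\nu
\]
is a well-defined positive functional. Its domain contains the strictly positive pair given by $\psi$. By (F5), applied to the disjoint union of $\overline{D_1}$ and $\partial D_1$, there are positive measures $\eta$ on $\overline{D_1}$ and $\omega$ on $\partial D_1$ with
\begin{equation}\label{eq:green}
\int\varphi\,d\nu=\int(\kappa-\mathcal L)\varphi\,d\eta+\int\varphi\,d\omega,\qquad\varphi\in C^2(D).
\end{equation}

Taking $\varphi\in C_c^\infty(D_1\setminus K)$ gives $(\mathcal L^*-\kappa)\eta=0$ on $D_1\setminus K$. The formal adjoint has the form $\mathcal L^*=\sum_{i\ge1}X_i^2+X_0'+c$, with $X_0'=-X_0+2\sum_{i\ge1}(\operatorname{div}X_i)X_i$ and $c$ smooth. These fields also satisfy H\"ormander's condition. By (F4), $\eta$ has a smooth density on $D_1\setminus K$. Hence $\kappa\eta=g\,d\theta$ with $0\le g\in C_c^\infty(D)$.

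Taking $\varphi\in H$ in \eqref{eq:green} gives the equivalence in \eqref{eq:smooth}. Taking $\varphi=\chi$ gives the bound on $\|\omega\|$.

\medskip\noindent\emph{Step 3: Discretizing a quarter of the mass.} Let $O\subseteq D$ be open and non-empty. Let $g\ge0$ be integrable, zero outside $O$, and essentially bounded away from zero on compact subsets of $O$. We show that
\begin{equation}\label{eq:quarter}
g\,d\theta\sim\tau+g'\,d\theta,\qquad \int g'\le\tfrac34\int g,
\end{equation}
where $\tau\ge0$ is carried by $Q$ and $g'$ has the same properties as $g$.

Choose a compact $K\subset O$ with $\int_Kg\ge\frac12\int g$. Choose an open $O'\supset K$ with $\overline{O'}\subset O$, and a compact neighbourhood $K'\subset O'$ of $K$. The distributional solutions of $\mathcal Lh=0$ form a closed subspace of $L^1(O')$, and they are smooth by (F4). The closed graph theorem gives a constant $C$ with
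\[
\sup_{K'}\|\nabla h\|\le C\|h\|_{L^1(O')},\qquad h\in H.
\]

Put $\nu_1=\frac12g\mathbf 1_K\,d\theta$. For small $\delta>0$, cover $K$ by finitely many balls of radius $\delta$ that have centres in $Q$ and lie in $K'$. Let $\tau$ be the image of $\nu_1$ when each point is moved to the centre of the first ball containing it. Then
\[
\Big|\int h\,d(\nu_1-\tau)\Big|\le C\delta\|\nu_1\|\,\|h\|_{L^1(O')},\qquad h\in H.
\]
By the Hahn--Banach theorem, $\nu_1-\tau\sim e\,d\theta$ for some function $e$ that vanishes outside $O'$ and satisfies $|e|\le C\delta\|\nu_1\|$. Take $\delta$ so small that $|e|\le g/4$ almost everywhere, and put $g'=g-\frac12g\mathbf 1_K+e$. Then $g'\ge g/4$. Equivalent measures have equal mass, so $\int e=0$ and $\int g'=\int g-\|\nu_1\|\le\frac34\int g$. This proves \eqref{eq:quarter}.

\medskip\noindent\emph{Step 4: Conclusion.} Equivalence is preserved under limits in total variation. Iterating \eqref{eq:quarter} with $O=\{g>0\}$ shows that $g\,d\theta$ is equivalent to a positive measure on $Q$ whenever $0\le g\in C_c^\infty(D)$. Iterating \eqref{eq:smooth} shows that every positive measure with compact support in $D$ is equivalent to a countable sum of such measures $g\,d\theta$. Finally, every finite positive measure on $D$ is a countable sum of compactly supported ones. Mass is preserved at each stage, so all sums converge in total variation. \qed

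\subsection{Proof of Proposition~\ref{prop:sharp}}

\emph{(a)} Put $\xi(z)=(1,z,z^2)$. The kernel depends on $\theta$ only through $\xi(z)\cdot\theta$, which gives the equation. By Gaussian deconvolution and continuity in $z$, a measure is null if and only if its image under $\theta\mapsto\xi(z)\cdot\theta$ vanishes for every $z$.

Let $G\sim G_*$, and let $\theta$ be an atom of $G_*$. Each plane through $\theta$ with normal $\xi(z)$ has $G$-mass at least $G_*\{\theta\}$. Any three of these planes meet only at $\theta$. Using $n$ of them gives $n(G_*\{\theta\}-G\{\theta\})\le2$, so $G\{\theta\}\ge G_*\{\theta\}$. If $G_*$ is discrete, it follows that $G=G_*$.

Next, suppose that a null measure vanishes on a slab $\{c<\xi(z_0)\cdot\theta<c'\}$. Then its restriction $\nu$ to either side of the slab is null. Indeed, for $z$ near $z_0$ the two sides have disjoint images, so $\int(\xi(z)\cdot\theta)^n\,d\nu=0$ for all $n$. These moments are polynomials in $z$, so they vanish for every $z$.

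Let $Y$ be the complete metric space of probability densities on $\Theta$, with the $L^1$ distance. For $g\in Y$, let $\Delta(g)$ be the $W_1$-diameter of the equivalence class of $g\,d\theta$ in $\mathcal P(\Theta)$. Since $\mathcal P(\Theta)$ is compact and equivalence is a closed relation, $\Delta$ is upper semicontinuous.

Given $g\in Y$ and $\delta>0$, remove finitely many thin slabs with normals $\xi(-1)$, $\xi(0)$ and $\xi(1)$, so as to leave cells of diameter less than $\delta/2$. The normalized restriction $g'$ of $g$ to the cells can be made arbitrarily close to $g$. A probability measure equivalent to $g'\,d\theta$ gives no mass to the slabs. By repeated splitting, it gives each cell the same mass as $g'$ does. Hence $\Delta(g')<\delta$.

So $\{g:\Delta(g)<\delta\}$ is open and dense in $Y$. The same is true of the set of $g$ whose zero set has Lebesgue measure less than $\delta$. By Baire's theorem, some $g$ is positive almost everywhere and has $\Delta(g)=0$.

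\medskip\noindent\emph{(b)} Suppose that there is a non-zero discrete null measure with compact support. Apply Steps 1 and 2 of Section~\ref{app:converse}. Here $V=\{u=y\ne0\}$, so we may take $N=1$, and the measures $\mu_n$ are discrete. After translating the indices, \eqref{eq:entire} becomes $\sum_{n=0}^L(-\partial)^n\mu_n=0$ with $\mu_L\neq0$. This is impossible if $L=0$. If $L\ge1$, integrating $L$ times from $-\infty$ shows that $\mu_L$ is absolutely continuous, which is again impossible. \qed

\subsection{Proof of Proposition~\ref{prop:estimation}}

Put $\rho(\theta)=\operatorname{dist}(\theta,\Theta\setminus U)$, and take $G$ from Theorem~\ref{thm:every}(I)(b). Since $\rho$ is $1$-Lipschitz and vanishes $G$-almost everywhere, $W_1(G_*,G)\ge\int\rho\,dG_*$. The sample has the same law under $G_*$ and $G$. By the triangle inequality, the two risks add up to at least $W_1(G_*,G)$.

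In the discrete case, use Theorem~\ref{thm:every}(II)(b) to move the mass of $G_*$ on $\{\rho>\varepsilon\}$ to $\{\rho=\varepsilon\}$. Then apply Theorem~\ref{thm:discrete} on $\{\theta\in U:\rho<2\varepsilon\}$. This gives a discrete $G\sim G_*$ with $\int\rho\,dG\le2\varepsilon$, and the same argument applies. \qed

\section{Auxiliary results and proofs}\label{app:aux}

We use the following published results.
\begin{enumerate}
\item[(F1)] A semialgebraic set is a finite union of connected Nash manifolds. The complex Zariski closure of a connected Nash manifold of dimension $r$ is irreducible and has complex dimension $r$ \cite[Sections 2.8, 2.9 and 8.4]{BCR}.
\item[(F2)] The regular points of an irreducible complex variety form a connected complex manifold, which is dense in the Euclidean topology \cite{M76}. Any two points of the variety lie on an irreducible algebraic curve in it \cite[Section 6]{M70}.
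\item[(F3)] If $\nu$ is a compactly supported distribution and $p\neq0$ is a polynomial, then $\supp p(\partial)\nu$ and $\supp\nu$ have the same convex hull \cite[Theorem 7.3.2]{H90}.
\item[(F4)] If $X_0,\dots,X_r$ satisfy H\"ormander's condition and $c$ is smooth, every distribution annihilated by $\sum_{i\ge1}X_i^2+X_0+c$ on an open set is smooth there \cite{H67}.
\item[(F5)] Let $K$ be a compact metric space. If a subspace of $C(K)$ contains a strictly positive function, every positive linear functional on it is integration against a finite positive measure. This combines the Hahn--Banach and Riesz representation theorems.
\end{enumerate}

\begin{lemma}\label{lem:identity}
Let $M\subset\R^m\times(0,\infty)^k$ be a connected Nash manifold, with Zariski closure $V$ in $\C^m\times(\C^*)^k$, and let $P\in M\cap V_{\rm reg}$. A holomorphic germ on $V_{\rm reg}$ at $P$ that vanishes on $M$ is zero. A holomorphic function on $\C^m\times(\C^*)^k$ that vanishes on $M$ vanishes on $V$.
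\end{lemma}

\begin{proof}
Let $r=\dim M$. A real-analytic parametrization of $M$ near $P$ extends to a holomorphic immersion of a neighbourhood of $0$ in $\C^r$. Polynomials that vanish on $M$ vanish on its image, so the image lies in $V$. By (F1), the immersion is a chart of $V_{\rm reg}$ at $P$. In this chart the germ vanishes on $\R^r$, so it is zero. The second assertion follows from (F2) and the identity theorem.
\end{proof}

\begin{lemma}\label{lem:entire}
Let $W\subseteq\C^m\times(\C^*)^k$ be Zariski closed, with coordinates $(u,z)$. Let $g_1,\dots,g_n$ be Laurent monomials in $z$ whose restrictions to $W$ are linearly independent over $\C[u]$. If $E_1,\dots,E_n$ are entire and $\sum_iE_i(u)g_i(z)=0$ on $W$, then every $E_i$ is zero.
\end{lemma}

\begin{proof}
Let $\overline K$ be an algebraic closure of $K=\C(u)$. The ring $\C[W]\otimes_{\C[u]}K$ is a localization of a reduced ring, so it is reduced. Since $K$ has characteristic zero, $B=\C[W]\otimes_{\C[u]}\overline K$ is reduced too. The $g_i$ remain linearly independent over $\overline K$ in $B$. By the Nullstellensatz, they are independent as functions on the $\overline K$-points of $B$. Hence there are such points $z^{(1)},\dots,z^{(n)}\in(\overline K^*)^k$ with $\det[g_i(z^{(j)})]\ne0$.

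The coordinates of these points generate a finite extension of $K$. By the primitive element and implicit function theorems, this extension embeds over $K$ in the meromorphic functions on some ball in $\C^m$. On a smaller ball, all the coordinates and the determinant are holomorphic and zero-free. For $u$ in that ball we have $(u,z^{(j)}(u))\in W$, so $\sum_iE_i(u)g_i(z^{(j)}(u))=0$ for each $j$. Thus every $E_i$ vanishes on the ball, and hence everywhere.
\end{proof}

\begin{lemma}\label{lem:test}
Let $f$ be regular, and let $\mathcal E$ be the Fr\'echet space $C(\Theta)\cap C^2(\Theta^\circ)$. There are $h_1,h_2,\ldots\in\mathcal E$ and $w\in\mathcal E$ with the following properties, where $H$ is the linear span of $1,h_1,h_2,\dots$.
\begin{enumerate}
\item[(i)] A continuous linear functional on $\mathcal E$ annihilates $f(x\mid\cdot)$ for almost every $x$ if and only if it annihilates every $h_i$. In particular, a measure is null if and only if it annihilates $H$.
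\item[(ii)] The functional $\ell$ of any Markov relation annihilates $H$ and satisfies $\ell(w)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\mathcal E$ is separable and its Borel $\sigma$-algebra is generated by point evaluations. Hence $x\mapsto f(x\mid\cdot)$ is measurable. Push forward by this map a probability measure with the same null sets as $\lambda$, and let $(h_i)$ be dense in the support of the image. A continuous functional vanishes almost everywhere if and only if it vanishes on that support. Since null measures have mass zero, (i) follows.

Choose $c_i>0$ so small that $w=\sum_ic_ih_i^2$ converges in $\mathcal E$. For a Markov relation at $\theta$ we have $\ell(1)=0$ and $\ell(h_i)=0$. Therefore
\[
\ell(w)=\sum_ic_i\Big\{2\nabla h_i(\theta)^\top a\,\nabla h_i(\theta)+\int\big[h_i(\theta')-h_i(\theta)\big]^2\,\Pi(d\theta')\Big\}.
\]
By (i) and regularity, the $h_i$ separate the points of $\Theta$ and their gradients at $\theta$ span $\R^d$. Since $(a,\Pi)\neq(0,0)$, the sum is positive.
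\end{proof}

\end{document}
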